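# A short proof that the Ehrhart polynomial of a matroid specializes to the beta invariant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chavez, Dorpalen-Barry, Ferroni, Liu, Rincón and Vindas-Meléndez proved that the derivative at $-1$ of the Ehrhart polynomial of a matroid base polytope is a normalized beta invariant. We give a short direct proof. The chain rule and reciprocity reduce the theorem to counting interior lattice points in the Minkowski sum of the base polytope and one dilated coordinate simplex. This count is zero unless the simplex uses every coordinate, and in that case it is a single binomial coefficient. The same argument gives a formula for the independence polytope.

## 1. Introduction

Let $M$ be a matroid on a nonempty set $E=[n]$, with rank function $r$ and rank $k$. For $A\subseteq E$ put $e_A=\sum_{i\in A}e_i\in\mathbb R^n$. The base polytope and Crapo's beta invariant [7] are

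$$
P=\operatorname{conv}\{e_B: B\text{ a basis of }M\},\qquad 
\beta(M)=(-1)^k\sum_{A\subseteq E}(-1)^{|A|}r(A).
$$

For a lattice polytope $Q$, let $\operatorname{ehr}(Q,t)$ be its Ehrhart polynomial, and let $\operatorname{ehr}'(Q,t)$ be the derivative in $t$.

**Theorem 1** ([6, Theorem 1.1]). *If $M$ has no loops and no coloops, then*

$$
[t^1]\operatorname{ehr}(P,t-1)=\operatorname{ehr}'(P,-1)=\frac{\beta(M)}{(n-1)\binom{n-2}{k-1}}.
$$

The first equality is Taylor's formula. The hypothesis implies $1\le k\le n-1$.

### Previous work

The proof in [6] treats disconnected matroids by Ehrhart–Macdonald reciprocity and then combines four further results:

1. the theorem of Ferroni and Schröter [9] that the indicator function of $P$ is an integer combination of those of direct sums of snake matroids, loops and coloops;
2. the valuativity of $\beta$, due to Speyer [18] and Ardila, Fink and Rincón [2];
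3. the identification of snake matroid polytopes with order polytopes of fences, by Knauer, Martínez-Sandoval and Ramírez Alfonsín [13];
4. the linear coefficient of the order polynomial of a fence, computed by Ferroni, Morales and Panova [8] from Kreweras's determinant.

Kahane [12] and Li and Shao [14] have since given coefficient formulas for fences and for series-parallel matroids, respectively. I know of no proof of Theorem 1 for all matroids other than the one in [6].

At $t=0$ a direct method is available, because $Q\mapsto\operatorname{ehr}'(Q,0)$ is Minkowski additive. Jochemko and Ravichandran [11] and Panzer [17] combine this additivity with the signed Minkowski decomposition of $P$ into simplices due to Ardila, Benedetti and Doker [1]. At $t=-1$ additivity fails: the derivative is $1$ for a unit segment and $0$ for a unit square.

### What is new

The contribution of this note is a proof of Theorem 1, in full generality, that uses none of the results 1–4. It needs no subdivisions, no special family of matroids, no induction and no separate disconnected case.

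We use the decomposition of [1], as in [11, 17], and reprove it in Lemma 3. We replace Minkowski additivity by the chain rule and an elementary count of interior points (Lemma 2). Lattice points in related Minkowski sums were studied by Cameron and Fink [5], but we do not need their results.

The method also gives Theorem 4, on independence polytopes, which I have not seen stated before.

### Tools

We use two textbook facts about arbitrary lattice polytopes in $\mathbb R^n$.

**Polynomiality** (Bernstein [4], McMullen [16]; see [10, §19]). For lattice polytopes $Q_1,\dots,Q_s$, there is a polynomial whose value at every $(t_1,\dots,t_s)\in\mathbb Z_{\ge0}^s$ is the number of lattice points in $t_1Q_1+\dots+t_sQ_s$.

**Reciprocity** (Ehrhart, Macdonald [15]; see [3, Chapter 4]). For a lattice polytope $Q$,

$$
\operatorname{ehr}(Q,-1)=(-1)^{\dim Q}\,\#(\operatorname{relint}Q\cap\mathbb Z^n).
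$$

## 2. The proof

For nonempty $I\subseteq E$, let $\Delta_I=\operatorname{conv}\{e_i:i\in I\}$.

**Lemma 2.** *If $M$ has no loops and no coloops, then for every integer $m\ge1$,*

$$
\operatorname{ehr}(P+m\Delta_I,-1)=
\begin{cases}
0,& I\ne E,\\[2pt]
(-1)^{n-1}\dbinom{m+k-1}{n-1},& I=E.
\end{cases}
$$

*Proof.* By reciprocity, it suffices to count lattice points in the relative interior of $Q=P+m\Delta_I$.

Suppose $I\neq E$, and take $i\notin I$. Since $i$ is neither a loop nor a coloop, the coordinate $x_i$ has range exactly $[0,1]$ on $Q$. Hence $0<x_i<1$ on $\operatorname{relint}Q$, which therefore contains no lattice point.

Suppose $I=E$. Then $Q\subseteq(m+k)\Delta_E$, and both polytopes have dimension $n-1$. So every lattice point of $\operatorname{relint}Q$ is a vector of positive integers with sum $m+k$.

Conversely, let $x$ be such a vector, and let $p$ be the average of the vertices of $P$. Since there are no coloops, $p_i<1$ for all $i$. Thus $x-p$ has positive coordinates with sum $m$, and

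$$
x\in\operatorname{relint}(p+m\Delta_E)\subseteq\operatorname{relint}Q.
$$

There are $\binom{m+k-1}{n-1}$ such vectors $x$. ∎

Recall that the support function $h_Q(w)=\max_{x\in Q}\langle w,x\rangle$ determines the polytope $Q$ and is additive under Minkowski sums.

**Lemma 3** (Ardila–Benedetti–Doker [1]). *For any matroid $M$ on $E$ there are integers $y_I$, indexed by the nonempty $I\subseteq E$, such that*

$$
h_P=\sum_I y_I\,h_{\Delta_I}\qquad\text{and}\qquad y_E=(-1)^{k-1}\beta(M).
$$

*Proof.* By Möbius inversion there are integers $y_I$ with $\sum_{I\subseteq J}y_I=k-r(E\setminus J)$ for all $J\subseteq E$. They satisfy $y_\varnothing=0$ and

$$
y_E=\sum_{A\subseteq E}(-1)^{|A|}\bigl(k-r(A)\bigr)=(-1)^{k-1}\beta(M).
$$

Subtracting the equation for $J=E\setminus A$ from the one for $J=E$ gives $r(A)=\sum_{I\cap A\ne\varnothing}y_I$. This is the required identity of support functions at $w=e_A$.

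For general $w$, relabel so that $w_1\ge\dots\ge w_n$. Then $w=\sum_j c_je_{[j]}$ with $c_j\ge0$ for $j<n$. Let $R$ be $P$ or one of the $\Delta_I$. A single vertex of $R$ maximizes all the functionals $\langle e_{[j]},\cdot\rangle$: take the greedy basis for $P$, and $e_{\min I}$ for $\Delta_I$. The functional with $j=n$ is constant on $R$. Hence $h_R(w)=\sum_jc_jh_R(e_{[j]})$, and the identity at $w$ follows from the identities at the $e_{[j]}$. ∎

**Proof of Theorem 1.** Write $y=(y_I)$ and $u=(u_I)$, both indexed by the nonempty subsets of $E$. Let $F(t,u)$ be the polynomial that counts lattice points in $tP+\sum_Iu_I\Delta_I$, and put $L(u)=F(0,u)$.

For integers $t\ge0$ and $u_I\ge t|y_I|$, Lemma 3 gives

$$
tP+\sum_Iu_I\Delta_I=\sum_I(ty_I+u_I)\Delta_I .
$$

So $F(t,u)=L(ty+u)$ for every integer $t\geq 0$ and all sufficiently large integers $u_I$. It is therefore an identity of polynomials. In particular, if $\delta_I$ is the unit vector of the variable $u_I$, then for every integer $m\ge0$ we have, as polynomials in $t$,

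$$
\operatorname{ehr}(P+m\Delta_I,\,t)=L(ty+tm\,\delta_I). \tag{1}
$$

First put $m=0$ in (1). The chain rule gives

$$
\operatorname{ehr}'(P,-1)=\sum_I y_I\,\frac{\partial L}{\partial u_I}(-y). \tag{2}
$$

Next put $t=-1$ in (1). By Lemma 2, $L(-y-m\delta_I)=0$ for $I\ne E$, while

$$
L(-y-m\delta_E)=(-1)^{n-1}\binom{m+k-1}{n-1}
=\frac{(-1)^{k}\,m}{(n-1)!}\,\prod_{a=1}^{k-1}(a+m)\prod_{b=1}^{n-k-1}(b-m).
$$

These equations hold for all positive integers $m$, hence identically in $m$. Differentiating them at $m=0$ shows that every term of (2) with $I\ne E$ vanishes, and that

$$
\frac{\partial L}{\partial u_E}(-y)=(-1)^{k-1}\frac{(k-1)!\,(n-k-1)!}{(n-1)!}.
$$

Since $y_E=(-1)^{k-1}\beta(M)$, equation (2) becomes

$$
\operatorname{ehr}'(P,-1)=\beta(M)\,\frac{(k-1)!\,(n-k-1)!}{(n-1)!}=\frac{\beta(M)}{(n-1)\binom{n-2}{k-1}}. \qquad ∎
$$

## 3. Consequences

**Why the constant depends only on size and rank.** The authors of [6] remark that they know no conceptual reason why all snake matroids of a given size and rank have the same value of $\operatorname{ehr}'(P,-1)$. The proof above supplies one. Only the full simplex $\Delta_E$ contributes to (2), and its coefficient is $\pm\beta(M)$, where $\beta(M)=1$ for snakes. The remaining factor comes from the interior lattice points of $P+m\Delta_E$. These are exactly the interior lattice points of $(m+k)\Delta_E$, so they depend on $M$ only through $n$ and $k$.

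**Valuativity.** It is also noted in [6] that Theorem 1 explains the valuativity of $\beta$, although their proof depends on that valuativity. Our proof does not. Suppose $\sum_j a_j\mathbf 1_{P_j}=0$, where $P_j$ is the base polytope of a loopless, coloopless matroid $M_j$ of rank $k$ on $E$. Counting points of $\frac1t\mathbb Z^n$ gives $\sum_ja_j\operatorname{ehr}(P_j,t)=0$. Theorem 1 then gives $\sum_ja_j\beta(M_j)=0$, with no circularity.

**The independence polytope.** Let $P^{\rm ind}=\operatorname{conv}\{e_A:A\text{ independent in }M\}$.

**Theorem 4.** *If $M$ has no loops (coloops are allowed), then*

$$
\operatorname{ehr}'(P^{\rm ind},-1)=\frac{\beta(M)}{k\binom nk}.
$$

*Proof.* Put $D_I=\operatorname{conv}(\{0\}\cup\Delta_I)$, and let $w^+$ be the coordinatewise positive part of $w$. Then $h_{P^{\rm ind}}(w)=h_P(w^+)$ and $h_{D_I}(w)=h_{\Delta_I}(w^+)$. Lemma 3 therefore gives $h_{P^{\rm ind}}=\sum_Iy_Ih_{D_I}$. So (1) and (2) hold with $P^{\rm ind}$ and $D_I$ in place of $P$ and $\Delta_I$, where $L$ now counts lattice points in $\sum_I u_ID_I$.

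Let $Q=P^{\rm ind}+mD_I$ with $m\ge1$. If some $i$ lies outside $I$, then $x_i$ has range $[0,1]$ on $Q$, so $\operatorname{relint}Q$ contains no lattice point.

If $I=E$, then $Q$ has dimension $n$ and lies in $(m+k)D_E$. Each interior lattice point of $Q$ is thus a vector of positive integers with sum at most $m+k-1$. Conversely, let $x$ be such a vector. Choose a basis $B$ and put $p=(1-\frac1{2k})e_B\in P^{\rm ind}$. Then $x-p$ has positive coordinates with sum at most $m-\frac12$, so $x$ is interior to $p+mD_E\subseteq Q$. There are $\binom{m+k-1}{n}$ such vectors.

By reciprocity, $L(-y-m\delta_I)=0$ for $I\neq E$, and $L(-y-m\delta_E)=(-1)^n\binom{m+k-1}{n}$. Since $1\le k\le n$, differentiating at $m=0$ and substituting in (2) gives

$$
\operatorname{ehr}'(P^{\rm ind},-1)=y_E\,(-1)^{k-1}\frac{(k-1)!\,(n-k)!}{n!}=\frac{\beta(M)}{k\binom nk}. \qquad ∎
$$

**Examples.** For $U_{2,4}$ we have $y_E=-2$, and the partial derivative that survives in (2) is $-\frac16$. Their product $\frac13$ is the linear coefficient of $\operatorname{ehr}(P,t-1)=(2t^3+t)/3$.

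For $U_{2,3}$ we have $\beta=1$ and $\operatorname{ehr}(P^{\rm ind},t)=(t+1)^3-\binom{t+2}{3}$. The derivative at $-1$ is $\frac16$, in agreement with Theorem 4.
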